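\documentclass{amsart}
\usepackage{amssymb,latexsym,amsmath,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}
\newcommand\Equ{\textup{Equ}}
\newcommand\Sub{\textup{Sub}}
\newcommand\set[1]{\{#1\}}
\newcommand\cC{\mathcal C}

\begin{document}
\title[Finite representations of bounded type]
{Finite lattices have finite representations of bounded type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite lattice can be embedded in the equivalence lattice of a \emph{finite} set so that the join of any two of its elements is their alternating relational product with $37$ factors. We also give a finite lattice for which four factors never suffice on a finite set. Thus B.\ J\'onsson's 1953 theorem on type 3 representations fails for finite sets, but it becomes true if 3 is replaced by 36. The first result strengthens the 1980 embedding theorem of P.\ Pudl\'ak and J.\ T\r uma by adding an absolute bound on the type, and its proof does not use their theorem.
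\end{abstract}

\maketitle

\section{Introduction and results}
A \emph{representation} of a lattice $L$ on a set $X$ is a lattice embedding $\rho$ of $L$ in the lattice $\Equ(X)$ of equivalence relations on $X$. It is \emph{finite} if $X$ is finite. For relations $\alpha$ and $\beta$, let $\alpha\circ_n\beta$ be the alternating product $\alpha\circ\beta\circ\alpha\circ\cdots$ with $n$ factors. The representation is of \emph{type $t$} if
\begin{equation}\label{eqtype}
\rho(a\vee b)=\rho(a)\circ_{t+1}\rho(b)\quad\text{for all }a,b\in L.
\end{equation}
A representation of type $t$ is also of type $t+1$, and its restriction to a sublattice is again of type $t$.

By Whitman~\cite{whitman}, every lattice has a representation. Two classical theorems improve on this. J\'onsson~\cite{jonsson} proved that every lattice has a representation of type 3, and that the lattices with a representation of type 2 are exactly the modular ones. His construction adds new points in infinitely many rounds, so it yields an infinite set even for a finite lattice. Pudl\'ak and T\r uma~\cite{pudlaktuma} proved that every finite lattice has a finite representation. Such a representation is of some type, of course, but their theorem gives no bound that is independent of the lattice. This leaves two questions on combining these theorems.
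\begin{enumerate}[\upshape (A)]
\item Does every finite lattice have a finite representation of type 3?
\item Is there any number $t$ such that every finite lattice has a finite representation of type $t$?
\end{enumerate}
As far as we know, both have remained open. We answer (B) in the affirmative and (A) in the negative.

\begin{theorem}\label{thmmain}
Every finite lattice has a finite representation of type $36$. It can be chosen so that $\rho(0)$ is the equality relation and $\rho(1)$ is the full relation.
\end{theorem}

Let $\Sub(\mathbb F_2^n)$ denote the subspace lattice of the $n$-dimensional vector space over the two-element field. The \emph{horizontal sum} of two bounded lattices is obtained from their disjoint union by identifying the two zeros and identifying the two units.

\begin{theorem}\label{thmthree}
The horizontal sum of two copies of $\Sub(\mathbb F_2^6)$ has no finite representation of type $3$.
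\end{theorem}

So there is a least number $t_0$ such that every finite lattice has a finite representation of type $t_0$, and
\[4\leq t_0\leq 36.\]
We have not determined $t_0$. We also leave open whether every finite modular lattice has a finite representation of type 2. Another possible strengthening of \cite{pudlaktuma}, in which the image of $\rho$ is required to be the full congruence lattice of a finite algebra, is refuted in the recent preprint \cite{openai}; that work is not used here.

Three generators are enough to exhibit the worst behavior.

\begin{corollary}\label{corthree}
Some three-generated finite lattice has no finite representation of type $t_0-1$. In particular, it has none of type $3$.
\end{corollary}

\begin{proof}
Take a finite lattice with no finite representation of type $t_0-1$. By Cz\'edli~\cite[Corollary 1.3]{czedli}, every finite lattice is a sublattice of a three-generated finite lattice. Any such extension of our lattice will do.
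\end{proof}

The Pudl\'ak--T\r uma theorem is equivalent to the statement that every finite lattice embeds in the subgroup lattice of a finite group. Theorem~\ref{thmmain} has no such counterpart. Call a finite representation \emph{uniform} if, for each $a$, all blocks of $\rho(a)$ have the same size. Representations by the coset partitions of a finite group are uniform.

\begin{proposition}\label{propuniform}
For $t\geq1$, the horizontal sum of two Boolean lattices with $t+2$ atoms each has no uniform finite representation of type $t$.
\end{proposition}

\subsection{Outline, prerequisites, and method}
Subsections~\ref{ssdist}--\ref{ssrest} prove Theorem~\ref{thmmain}. Subsection~\ref{sslower}, which can be read separately, proves Theorem~\ref{thmthree} and Proposition~\ref{propuniform}. These proofs need only elementary lattice theory; see, for example, Nation~\cite{nation}.

Our construction resembles that of Cz\'edli~\cite{czedli}: both blow a set up with edge-colored auxiliary graphs, placed so that one can still list the blocks of all relevant equivalences. In \cite{czedli}, the auxiliary graphs allow three equivalences to encode four. Here they are used to make joins short. Adding a path to witness a join goes back to \cite{whitman} and \cite{jonsson}, and gluing many copies of a set at selected points is central to \cite{pudlaktuma}. Lattice-valued distances are a standard tool; see Pudl\'ak~\cite{pudlak} and \cite[Chapter 4]{nation}. Lemma~\ref{lemstart} uses the familiar device of recording the parities with which a walk traverses the edges of a graph.

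The difficulty with finite sets is that the points added to witness some joins need witnesses of their own. To stop this process, we let the colors of the auxiliary graph vary with the point to which it is attached, and we prescribe all these colors in advance. The elements $c\in L$ are then treated once each, from the bottom up. At the step for $c$, the auxiliary graphs provide room for shortcuts inside every block of $\rho(c)$. The prescribed colors ensure that the joins treated earlier already have witnesses for the new points.

\section{Auxiliary statements and the proofs}
Until Subsection~\ref{sslower}, $L$ is a fixed finite lattice with at least two elements. (Theorem~\ref{thmmain} is trivial for the one-element lattice.)

\subsection{Lattice-valued distances}\label{ssdist}
An \emph{$L$-space} is a finite nonempty set $X$ with a map $d\colon X^2\to L$, the \emph{distance}, such that for every $a\in L$,
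\[\rho(a):=\set{(x,x'): d(x,x')\leq a}\]
is an equivalence relation. Equivalently, $d(x,x)=0$, $d$ is symmetric, and $d(x,x'')\leq d(x,x')\vee d(x',x'')$. Distinct points may have distance $0$. The blocks of $\rho(a)$ are called \emph{$a$-blocks}. Clearly, $\rho$ preserves meets. We write
\[\Pi(a,b):=\rho(a)\circ_7\rho(b).\]
This relation is reflexive and symmetric, it is included in $\rho(a\vee b)$, and composing it with $\rho(0)$ does not change it. Its relational powers are
\begin{equation}\label{eqpowers}
\Pi(a,b)^r=\rho(a)\circ_{6r+1}\rho(b).
\end{equation}

A map $g\colon X\to L$ is \emph{compatible} if $d(x,x')\leq a$ implies $g(x)\vee a=g(x')\vee a$. In this case, the inequality $g(x)\leq a$ holds either at every point of a given $a$-block or at none. For example, $x\mapsto d(x,w)\vee c$ is compatible for all $w\in X$ and $c\in L$.

We need two constructions. The first one attaches to each $x\in X$ an auxiliary graph with vertex set $\prod_i A_i$. Two vertices are adjacent if they differ in exactly one coordinate $i$, and the color of this edge is $g_i(x)$.

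\begin{lemma}\label{lemblow}
Let $X$ be an $L$-space and let $I$ be a finite set. For $i\in I$, let $A_i$ be a finite nonempty set and let $g_i\colon X\to L$ be compatible. Then $X\times\prod_{i\in I}A_i$ is an $L$-space with the distance
\[d\bigl((x,y),(x',y')\bigr)=d(x,x')\vee\bigvee\set{g_i(x): y(i)\neq y'(i)}.\]
Two points $(x,y)$ and $(x',y')$ are in the same $a$-block iff $x$ and $x'$ are in the same $a$-block $B$ of $X$ and $y,y'$ differ only at indices $i$ such that $g_i\leq a$ on $B$.
\end{lemma}

\begin{proof}
By compatibility, the condition in the last sentence is equivalent to the inequality $d((x,y),(x',y'))\leq a$. It defines an equivalence relation.
\end{proof}

The second construction glues points together in pairs. For a nonzero $c\in L$, which will be clear from the context, let $N(u):=\set{p: d(p,u)\not\geq c}$. Note that $u\in N(u)$.

\begin{lemma}\label{lemglue}
Let $Y$ be an $L$-space, let $0\neq c\in L$, and let $u\mapsto\bar u$ be an involution without fixed points on a subset $U$ of $Y$. Assume that
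\begin{enumeratei}
\item the sets $N(u)$, $u\in U$, are pairwise disjoint, and
\item $d(p,p')=c\vee d(p,u)\vee d(\bar u,p')$ whenever $u\in U$, $p\in N(u)$, and $p'\in N(\bar u)$.
\end{enumeratei}
Put $d^*(p,p')=d(p,u)\vee d(\bar u,p')$ for the pairs in \textup{(ii)}, and $d^*(p,p')=d(p,p')$ for all other pairs. Then $Y^*:=(Y,d^*)$ is an $L$-space, $d^*\leq d$, and $d^*(u,\bar u)=0$ for $u\in U$. If $e\geq c$, then $Y^*$ and $Y$ have the same $e$-blocks. If $e\not\geq c$, then every $e$-block of $Y$ contains at most one point of $U$, and the $e$-blocks of $Y^*$ arise by uniting the block of $u$ with that of $\bar u$ for each $u\in U$.
\end{lemma}

\begin{proof}
By (i), $d^*$ is well defined. By (ii), for each pair of points either $d=d^*$ or $d=c\vee d^*$. Hence $d^*\leq d$, and for $e\geq c$ the conditions $d^*\leq e$ and $d\leq e$ are equivalent.

Let $e\not\geq c$. The $e$-block of $u\in U$ is included in $N(u)$, so it has no other point in $U$. If $p\in N(u)$ and $p'\in N(\bar u)$, then $d(p,p')\not\leq e$, while $d^*(p,p')\leq e$ iff $p$ and $p'$ lie in the $e$-blocks of $u$ and $\bar u$, respectively. The distances of all other pairs are unchanged. So the relation $d^*\leq e$ is the equivalence described in the lemma.
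\end{proof}

\subsection{Colorings and states}
Let $0\neq c\in L$. Choose positive integers $n_s$, for $s\geq c$, such that
\begin{equation}\label{eqpop}
n_c=2\qquad\text{and}\qquad n_s>2\sum\set{n_r: c\leq r<s}\quad\text{for }s>c.
\end{equation}
Take a set $T$ of $\sum_{s\geq c}n_s$ elements, called \emph{directions}. For a map $\gamma\colon T\to L$, we call $\gamma(\tau)$ the \emph{color} of $\tau$, and we call $\tau$ \emph{exceptional} if $\gamma(\tau)\not\geq c$. The map $\gamma$ is a \emph{$c$-coloring} if
\begin{enumeratei}
\item for each $s\geq c$, exactly $n_s$ directions $\tau$ satisfy $\gamma(\tau)\vee c=s$, and
\item at most one direction is exceptional.
\end{enumeratei}
In particular, every $c$-coloring has exactly two directions whose colors are $\leq c$. For two maps into $L$ with the same domain, $\gamma\equiv_a\gamma'$ means that $\gamma(\tau)\vee a=\gamma'(\tau)\vee a$ for all $\tau$. This is an equivalence relation, and it grows with $a$.

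\begin{lemma}\label{lemrecolor}
Let $\gamma$ be a $c$-coloring in which no direction other than $\tau$ is exceptional, and let $a,g\in L$ satisfy $g\vee a=\gamma(\tau)\vee a$. Then there is a $c$-coloring $\gamma'\equiv_a\gamma$ with $\gamma'(\tau)=g$ in which no direction other than $\tau$ is exceptional.
\end{lemma}

\begin{proof}
Put $s=\gamma(\tau)\vee c$ and $s'=g\vee c$; then $s\vee a=s'\vee a$. Change the color of $\tau$ to $g$. If $s'\neq s$, then some other direction has color $s'$, and we also change its color to $s$.
\end{proof}

A $c$-coloring is \emph{$e$-raised} if its exceptional direction, if it has one, has color $\geq e$. Joining the color of the exceptional direction first with $a$ and then with $b$, we obtain from Lemma~\ref{lemrecolor} that
\begin{equation}\label{eqraise}
\parbox{10cm}{for every $c$-coloring $\gamma$ and all $a,b\in L$, there are $c$-colorings $\gamma_1,\delta$ such that $\gamma\equiv_a\gamma_1\equiv_b\delta$ and $\delta$ is $(a\vee b)$-raised.}
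\end{equation}

The next lemma is the source of the absolute bound.

\begin{lemma}\label{lemsteer}
Let $e=a\vee b$, and let $\gamma\equiv_e\gamma'$ be $c$-colorings. Then there are $c$-colorings
\[\gamma=\gamma_0\equiv_a\gamma_1\equiv_b\gamma_2\equiv_a\gamma_3\equiv_b\gamma_4\equiv_a\gamma_5\equiv_b\gamma_6\equiv_a\gamma_7=\gamma'.\]
If $e=c$ and $\eta$ is a direction with $\gamma(\eta)\leq c$, then we can also have $\gamma_2(\eta)=\gamma_3(\eta)=a$.
\end{lemma}

\begin{proof}
By \eqref{eqraise}, we have $\gamma\equiv_a\gamma_1\equiv_b\delta$ and $\gamma'\equiv_a\gamma_6\equiv_b\delta'$ with $\delta$ and $\delta'$ both $e$-raised. Clearly, $\delta\equiv_e\delta'$. If $\tau$ is exceptional in $\delta$, then $\delta'(\tau)\leq\delta(\tau)\vee e=\delta(\tau)$. So $\tau$ is exceptional in $\delta'$ as well, and $\delta'(\tau)=\delta(\tau)$ by symmetry. Thus $\delta$ and $\delta'$ have the same set $T'$ of non-exceptional directions, and they agree outside $T'$. Each $s\geq c$ occurs as a color on $T'$ the same number $n'_s\in\set{n_s-1,n_s}$ of times in both.

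We transform $\delta$ into $\delta'$ by five moves, each of which only permutes the colors on $T'$. The sets
\[T'_v:=\set{\tau\in T':\delta(\tau)\vee e=v}=\set{\tau\in T':\delta'(\tau)\vee e=v},\qquad v\in L,\]
are handled independently and at the same time, so fix $v$. Call a color $s\geq c$ with $s\vee e=v$ \emph{high} if $s\geq a$, and \emph{low} otherwise. A direction in $T'_v$ is high or low according to its current color. Every high color $r$ satisfies $r\vee b=v$. Hence permuting the colors of high directions is an $\equiv_b$-move. Exchanging a low color $s$ with the high color $s\vee a$ is an $\equiv_a$-move.

For a high color $r$, let $m_r$ be the sum of the $n'_s$ over all low $s$ with $s\vee a=r$. These $s$ are less than $r$, so $2m_r\leq n'_r$ by \eqref{eqpop}. Let $\Lambda$ be the set of directions in $T'_v$ that are low in $\delta'$. Then $|\Lambda|=\sum_r m_r$. There are at least $2|\Lambda|$ high directions in $\delta$, so at least $|\Lambda|$ of them lie outside $\Lambda$. The moves are as follows.
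\begin{enumerate}[\upshape (1)]
\item Permute the high colors so that each high color $r$ is carried by at least $m_r$ directions outside $\Lambda$.
\item Let each low direction, of color $s$ say, exchange colors with a direction outside $\Lambda$ of color $s\vee a$, using distinct partners. Now all members of $\Lambda$ are high.
\item Permute the high colors so that each $\tau\in\Lambda$ has color $\delta'(\tau)\vee a$. This is possible since $m_r\leq n'_r$.
\item Let each $\tau\in\Lambda$ exchange colors with a low direction of color $\delta'(\tau)$, using distinct partners. Now the members of $\Lambda$ have their final colors, and all other directions are high.
\item Permute the high colors to reach $\delta'$.
\end{enumerate}
Moves (1), (3), and (5) are $\equiv_b$-moves, and (2) and (4) are $\equiv_a$-moves. Let $\gamma_2,\dots,\gamma_5$ be the results of the first four moves. This gives the required sequence.

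If $e=c$, then $\delta$ has no exceptional direction, and neither have $\gamma_2$ and $\gamma_3$. Hence $\gamma_2(\eta)=\gamma_3(\eta)=c$. Change this color to $a$ in both. They remain $c$-colorings, and all the relations are preserved because $c\vee b=a\vee b$.
\end{proof}

List the nonzero elements of $L$ as $c_1,\dots,c_m$ so that
\begin{equation}\label{eqorder}
c_j\not\leq c_i\quad\text{whenever }i<j.
\end{equation}
For each $i$, choose numbers as in \eqref{eqpop} and a set $T_i$ of directions for $c=c_i$, with $T_1,\dots,T_m$ pairwise disjoint. A \emph{state} is a map $q\colon T_1\cup\dots\cup T_m\to L$ whose restriction to each $T_i$ is a $c_i$-coloring. Let $Q$ be the finite nonempty set of all states. A state is \emph{$k$-special} if
\begin{enumerate}[\upshape (S1)]
\item for $j<k$, every direction in $T_j$ has color $\geq c_j$ or color $\geq c_k$;
\item some direction in $T_k$ has color $0$;
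\item for $j>k$, every direction in $T_j$ of color $\leq c_k$ has color $0$.
\end{enumerate}

\begin{lemma}\label{lemspecial}
\textup{(i)} For every state $q$ and every $k$, there is a $k$-special state $q'\equiv_{c_k}q$.

\textup{(ii)} If $i<j<k$, $q$ is $j$-special, and $q'$ is $k$-special, then $q\not\equiv_{c_i}q'$.
\end{lemma}

\begin{proof}
(i) For $j\leq k$, make the coloring of $T_j$ $c_k$-raised by \eqref{eqraise}. This gives (S1), and it leaves no exceptional direction in $T_k$. So, by Lemma~\ref{lemrecolor}, we can recolor a direction in $T_k$ from $c_k$ to $0$. For $j>k$, a direction in $T_j$ of color $\leq c_k$ is exceptional by \eqref{eqorder}. If there is one, recolor it to $0$ by Lemma~\ref{lemrecolor}. No other direction in $T_j$ is exceptional afterwards, so (S3) holds.

(ii) Some $\tau\in T_j$ has $q(\tau)=0$. If $q\equiv_{c_i}q'$, then $q'(\tau)\leq c_i$. By (S1), $c_j\leq c_i$ or $c_k\leq c_i$, contradicting \eqref{eqorder}.
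\end{proof}

\subsection{Blowing spaces up with auxiliary graphs}
A \emph{space over $Q$} is an $L$-space $X$ with a map $X\to Q$, $x\mapsto\pi_x$, such that for all $a\in L$ and $x\in X$,
\begin{enumerate}[\upshape (Q1)]
\item $d(x,x')\leq a$ implies $\pi_x\equiv_a\pi_{x'}$;
\item if $q\in Q$ and $q\equiv_a\pi_x$, then there is an $x'\in X$ with $d(x,x')\leq a$ and $\pi_{x'}=q$.
\end{enumerate}
A point $x$ is \emph{$k$-special} if $\pi_x$ is.

\begin{lemma}\label{lemstart}
There exists a space over $Q$.
\end{lemma}

\begin{proof}
Form a multigraph on $Q$ by joining distinct states $q,q'$ by an edge of color $a$ for every $a$ with $q\equiv_a q'$. Fix $q_0\in Q$, and let $\triangle$ denote symmetric difference. Let $X$ consist of all pairs $(q,Z)$, where $q\in Q$ and $Z$ is a set of edges whose set of vertices of odd degree is $\set{q_0}\mathbin\triangle\set q$. It contains $(q_0,\varnothing)$. Put $\pi_{(q,Z)}=q$, and let the distance of $(q,Z)$ and $(q',Z')$ be the join of the colors occurring in $Z\mathbin\triangle Z'$. This makes $X$ an $L$-space.

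If $q\neq q'$, then $q$ and $q'$ are the only vertices of odd degree in $Z\mathbin\triangle Z'$. So this set includes a path between them, which proves (Q1). To obtain (Q2), add one edge of color $a$ to $Z$ or remove it from $Z$.
\end{proof}

Let $X$ be a space over $Q$. A $c_i$-block $B$ of $X$ is \emph{$r$-linked} if for all $a,b\in L$ with $a\vee b=c_i$ and all $x,x'\in B$, there is an $i$-special point $z$ such that
\[(x,z)\in\Pi(a,b)\qquad\text{and}\qquad(z,x')\in\Pi(a,b)^{r-1}.\]
Such a $z$ lies in $B$. A $3$-linked block is also $6$-linked. For $0\leq k\leq m$, we call $X$ \emph{$k$-good} if, for $1\leq i\leq k$,
\begin{enumerate}[\upshape (G1)]
\item every $c_i$-block is $6$-linked, and
\item every $c_i$-block that contains no $j$-special point with $i<j\leq k$ is $3$-linked.
\end{enumerate}
Every space over $Q$ is $0$-good. The following lemma is the main step.

\begin{lemma}\label{keylemma}
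Let $1\leq k\leq m$. If there is a $(k-1)$-good space over $Q$, then there is a $k$-good one.
\end{lemma}

\begin{proof}
Let $X$ be $(k-1)$-good, and write $c=c_k$ and $T=T_k$. Let $A$ be a cyclic group of order $|X|^2$, written additively, and fix a bijection $\lambda\colon X^2\to A$. Let $\cC$ be the set of $c$-blocks of $X$. For $\tau\in T$ and $C\in\cC$, define compatible maps $X\to L$ by
\[g_\tau(x)=\pi_x(\tau),\qquad g_C(x)=d(x,w)\vee c\quad\text{where }w\in C.\]
The second one does not depend on the choice of $w$. We always have $g_C(x)\geq c$, with equality iff $x\in C$. With these maps, Lemma~\ref{lemblow} turns
\[Y:=X\times A^T\times\set{0,1}^{\cC}\]
into an $L$-space. We write its points as $(x,y,h)$ and put $\pi_{(x,y,h)}=\pi_x$. Changing only $x$ costs the same distance as in $X$, so $Y$ is a space over $Q$.

\smallskip
\emph{Step 1: $Y$ is $(k-1)$-good.} Let $i<k$, and let $B$ be a $c_i$-block of $Y$. It projects onto a $c_i$-block $B_0$ of $X$, and the same states occur in $B$ and in $B_0$. So it suffices to show that $B$ is $r$-linked whenever $B_0$ is.

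Let $a\vee b=c_i$ and $(x,y,h),(x',y',h')\in B$. Since $c\not\leq c_i$, we have $h=h'$. Also, $y$ and $y'$ differ only at directions whose colors are $\leq c_i$ throughout $B_0$. Take an $i$-special $z\in B_0$ with $(x,z)\in\Pi(a,b)$ and $(z,x')\in\Pi(a,b)^{r-1}$. By (S3), the directions just mentioned have color $0$ at $z$. Hence $(z,y,h)$ and $(z,y',h)$ have distance $0$. Go from $(x,y,h)$ to $(z,y,h)$ keeping $y,h$ fixed, and from $(z,y',h)$ to $(x',y',h)$ keeping $y',h$ fixed. This shows that $B$ is $r$-linked.

\smallskip
\emph{Step 2: gluing.} In a $k$-special state $q$, one of the two directions in $T$ of color $\leq c$ has color $0$; call it $\zeta_q$. The other one has color $c$; call it $\eta_q$. All directions in $T\setminus\set{\zeta_q}$ have colors $\geq c$.

Consider all quadruples $(w,w',f,h)$ with the following properties: $w$ and $w'$ are points of the same block $C\in\cC$, possibly equal; they have the same state $q$, which is $k$-special; $f$ is a map $T\setminus\set{\zeta_q,\eta_q}\to A$; and $h\in\set{0,1}^\cC$. For such a quadruple, let
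\[u(w,w',f,h):=(w,y,h)\in Y,\]
where $y\in A^T$ is the unique extension of $f$ with
\begin{equation}\label{eqchecksum}
y(\zeta_q)=0\qquad\text{and}\qquad\sum_{\tau\in T}y(\tau)=\lambda(w,w').
\end{equation}
Let $U$ be the set of these points.

Let $u=u(w,w',f,h)=(w,y,h)$ and $p=(x,y_1,h_1)\in N(u)$. At $w$, the coordinate $\zeta_q$ has color $0$, and all other coordinates in $T\cup\cC$ have colors $\geq c$. Therefore
\begin{equation}\label{eqnear}
h_1=h,\qquad y_1\text{ and }y\text{ agree outside }\zeta_q,\qquad d(p,u)=d(x,w).
\end{equation}
By (Q1), $\pi_x(\zeta_q)\leq d(x,w)$, and $d(x,w)\not\geq c$. So $\zeta_q$ is the unique exceptional direction of $T$ in the state $\pi_x$. Consequently, $p$ determines $\zeta_q$. By \eqref{eqchecksum} and \eqref{eqnear}, it then determines $\lambda(w,w')$, hence $w$, $w'$, and $q$, and finally $f$ and $h$. Thus distinct quadruples give disjoint sets $N(u)$, and in particular distinct points $u$. This verifies condition (i) of Lemma~\ref{lemglue}.

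Define
\[\bar u:=u(w',w,f,\bar h),\]
where $\bar h$ differs from $h$ exactly at the block $C$ containing $w$ and $w'$. This is an involution on $U$ without fixed points. We have $\pi_{\bar u}=\pi_u$ and $d(u,\bar u)\leq c$.

Let $p\in N(u)$ and $p'\in N(\bar u)$ have first coordinates $x$ and $x'$. By \eqref{eqnear}, $p$ and $p'$ differ in the coordinate $C$. Hence
\[d(p,p')\geq g_C(x)=c\vee d(x,w)=c\vee d(p,u),\]
and, symmetrically, $d(p,p')\geq c\vee d(\bar u,p')$. Together with the triangle inequality, this gives condition (ii) of Lemma~\ref{lemglue}.

Let $Y^*$ be the resulting $L$-space, with the same map $\pi$. It satisfies (Q1) because $\pi_u=\pi_{\bar u}$, and it satisfies (Q2) because $d^*\leq d$. We show that $Y^*$ is $k$-good. From now on, $\Pi(a,b)$ refers to $Y^*$; it includes the corresponding relation of $Y$.

\smallskip
\emph{Step 3: the $c_i$-blocks for $i<k$.} By \eqref{eqorder}, $c_i\not\geq c$. If a $c_i$-block of $Y^*$ is also a $c_i$-block of $Y$, then it satisfies (G1) and (G2) by Step 1. Otherwise it is the union of two $c_i$-blocks of $Y$, containing $u$ and $\bar u$ for some $u\in U$. Both $u$ and $\bar u$ are $k$-special. By (Q1) and Lemma~\ref{lemspecial}(ii), neither block contains a $j$-special point with $i<j<k$. So both blocks are $3$-linked. Since $d^*(u,\bar u)=0$, their union is $6$-linked. It contains a $k$-special point, so (G2) requires nothing of it.

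\smallskip
\emph{Step 4: every $c$-block is $3$-linked.} Let $a\vee b=c$, and write $\Pi=\Pi(a,b)$. Let $B$ be a $c$-block of $Y^*$, that is, of $Y$. It projects onto some $C\in\cC$. By Lemma~\ref{lemspecial}(i) and (Q1), there is a $k$-special state $q$ with $q\equiv_c\pi_x$ for all $x\in C$. Write $\zeta=\zeta_q$ and $\eta=\eta_q$. The coordinates whose colors are $\leq c$ on $C$ are exactly $\zeta$, $\eta$, and $C$. So, within $B$, these three coordinates vary freely and all other coordinates in $T\cup\cC$ are constant. Let $f$ be the common restriction of the $y$-parts to $T\setminus\set{\zeta,\eta}$.

For $x\in C$, apply Lemma~\ref{lemsteer} to $\pi_x$ and $q$ on each of $T_1,\dots,T_m$, using its last sentence for $\eta\in T_k$. Lift the resulting sequence of states by (Q2). We obtain points $x=x_0,x_1,\dots,x_7=:w_x$ of $C$ such that the consecutive distances are alternately $\leq a$ and $\leq b$, starting with $a$, and
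\[\pi_{x_2}(\eta)=a,\qquad \pi_{w_x}=q.\]
We claim that
\begin{equation}\label{eqreach}
\bigl((x,y,h),(w_x,y',h)\bigr)\in\Pi\quad\text{whenever both points lie in }B.
\end{equation}
Let $y''$ arise from $y$ by replacing $y(\eta)$ with $y'(\eta)$, and consider the sequence
\[(x_0,y,h),\ (x_1,y,h),\ (x_2,y,h),\ (x_3,y'',h),\ \dots,\ (x_6,y'',h),\ (x_7,y',h).\]
The third distance is $\leq a$ because $\eta$ has color $a$ at $x_2$. The seventh is $\leq a$ because $\zeta$ has color $0$ at $x_7$. The other five are the same as in $X$. This proves \eqref{eqreach}.

Now let $p=(x,y,h)$ and $p'=(x',y',h')$ be points of $B$. Assume first that $h\neq h'$, so that $h'=\bar h$. Put $u=u(w_x,w_{x'},f,h)$. Then $\bar u=u(w_{x'},w_x,f,h')$, and both points lie in $B$. By \eqref{eqreach}, $(p,u)\in\Pi$ and $(\bar u,p')\in\Pi$. Since $d^*(u,\bar u)=0$, also $(u,p')\in\Pi$. In particular, $(p,p')\in\Pi^2$.

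Assume next that $h=h'$, and put $u=u(w_x,w_x,f,h)$. Again $(p,u)\in\Pi$. The point $\bar u\in B$ has last component $\bar h\neq h'$, so $(\bar u,p')\in\Pi^2$ by the first case. Hence $(u,p')\in\Pi^2$.

In both cases, $u$ is $k$-special, $(p,u)\in\Pi$, and $(u,p')\in\Pi^2$. So $B$ is $3$-linked, and $Y^*$ is $k$-good.
\end{proof}

\subsection{The rest of the proof of Theorem~\ref{thmmain}}\label{ssrest}
\begin{proof}[Proof of Theorem~\ref{thmmain}]
Lemma~\ref{lemstart} and $m$ applications of Lemma~\ref{keylemma} yield an $m$-good space $X$ over $Q$. The map $\rho\colon L\to\Equ(X)$ preserves meets. If $a\vee b\neq0$, then (G1) and \eqref{eqpowers} give
\[\rho(a\vee b)\subseteq\Pi(a,b)^6=\rho(a)\circ_{37}\rho(b)\subseteq\rho(a)\vee\rho(b)\subseteq\rho(a\vee b).\]
The case $a=b=0$ is trivial. So $\rho$ is a lattice homomorphism satisfying \eqref{eqtype} with $t=36$.

To see that $\rho$ is injective, let $c_k\not\leq e$. Take a state $q$ without exceptional directions, and obtain $q'$ from it by recoloring one direction in $T_k$ from $c_k$ to $0$. Then $q\equiv_{c_k}q'$ but $q\not\equiv_e q'$. Any two states are related by $\equiv_1$, so (Q2) gives a point $x$ with $\pi_x=q$. It then gives a point $x'$ with $\pi_{x'}=q'$ and $d(x,x')\leq c_k$. By (Q1), $d(x,x')\not\leq e$. Hence $\rho(c_k)\not\subseteq\rho(e)$.

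Finally, $\rho(1)$ is the full relation. Passing to the quotient set $X/\rho(0)$ turns $\rho(0)$ into the equality relation and preserves everything else.
\end{proof}

\subsection{The lower bounds}\label{sslower}
We continue to call the blocks of $\rho(a)$ $a$-blocks.

\begin{proof}[Proof of Theorem~\ref{thmthree}]
Let $K$ be the horizontal sum of the copies $S_1$ and $S_2$ of $\Sub(\mathbb F_2^6)$. Any element of $S_1\setminus\set{0,1}$ and any element of $S_2\setminus\set{0,1}$ have meet $0$ and join $1$.

Suppose that $K$ has a finite representation of type 3. Restrict it to a $1$-block that includes more than one $0$-block, and factor by $\rho(0)$. We obtain a finite set $X$ with $|X|\geq2$ and a lattice homomorphism $\rho\colon K\to\Equ(X)$ that satisfies \eqref{eqtype} with $t=3$, sends $0$ to the equality relation, and sends $1$ to the full relation.

Let $F_i$ be the set of four-dimensional subspaces in $S_i$. Let $n_i$ be the least size of an $a$-block, where $a$ ranges over the atoms of $S_i$. Let $I_i$ be the largest number of non-singleton $f$-blocks, where $f$ ranges over $F_i$. Since $|X|\geq2$,
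\begin{equation}\label{eqcover}
\parbox{10cm}{if $f\vee f'=1$, then every point lies in a non-singleton $f$-block or in a non-singleton $f'$-block.}
\end{equation}
In particular, $I_1$ and $I_2$ are positive.

First, we claim that
\begin{equation}\label{eqmany}
\text{for some atom $a$ of $S_i$, there are more than $2n_iI_i$ $a$-blocks.}
\end{equation}
Take $f\in F_i$ with $I_i$ non-singleton blocks, and let $D$ be any of these blocks. Write $f=a\vee b_1\vee b_2\vee b_3$ with atoms $a,b_1,b_2,b_3$, and put $a_0=a$ and $a_r=a_{r-1}\vee b_r$. It suffices to show that $D$ includes more than $2n_i$ $a$-blocks.

Restriction to $D$ gives a nonconstant homomorphism from the interval $[0,f]\cong\Sub(\mathbb F_2^4)$ to $\Equ(D)$. This lattice is simple, so the homomorphism is injective. Thus $a_0,\dots,a_3$ induce four strictly increasing equivalences on $D$, and $D$ includes at least four $a$-blocks. This settles the case $n_i=1$. In general, every $a_r$-block includes a $b_r$-block. The latter has at least $n_i$ points, and they lie in distinct $a_{r-1}$-blocks because $a_{r-1}\wedge b_r=0$. So $D$ includes at least $n_i^3$ $a$-blocks, and $n_i^3>2n_i$ for $n_i\geq2$. This proves \eqref{eqmany}.

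Second, we claim that if $\set{i,j}=\set{1,2}$, then
\begin{equation}\label{eqfew}
\text{for every atom $a$ of $S_i$, there are at most $2n_jI_j$ $a$-blocks.}
\end{equation}
Choose an atom $b$ of $S_j$ and a $b$-block $B$ of size $n_j$. Let $Z$ be the set of those $z\in X$ for which there are $z'\in X$ and $z''\in B$ with $(z,z')\in\rho(b)$ and $(z',z'')\in\rho(a)$. Fix such $z'$ and $z''$ for each $z\in Z$. Since $a\vee b=1$, every point is related to the points of $B$ by $\rho(a)\circ\rho(b)\circ\rho(a)\circ\rho(b)$. Hence $Z$ meets every $a$-block.

Let $f\in F_j$ with $b\not\leq f$. Suppose that $z_1,z_2\in Z$ lie in the same $f$-block and $z_1''=z_2''$. Then $(z_1',z_2')$ belongs to $\rho(a)\cap\rho(b\vee f)$. Since $b\vee f$ is a five-dimensional member of $S_j$, we have $a\wedge(b\vee f)=0$, and so $z_1'=z_2'$. Therefore $(z_1,z_2)\in\rho(b)\cap\rho(f)$, which gives $z_1=z_2$. Thus every $f$-block contains at most $|B|=n_j$ points of $Z$.

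There are $f,f'\in F_j$ with $f\vee f'=1$, $b\not\leq f$, and $b\not\leq f'$. Indeed, take a basis $e_1,\dots,e_6$ whose sum spans $b$, and let $f$ and $f'$ be spanned by $e_1,\dots,e_4$ and by $e_3,\dots,e_6$, respectively. By \eqref{eqcover}, $|Z|\leq2n_jI_j$. This proves \eqref{eqfew}.

Now \eqref{eqmany} and \eqref{eqfew} give $n_1I_1<n_2I_2<n_1I_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propuniform}]
Suppose that $\rho$ is a uniform finite representation of type $t$. Let $s(a)$ be the number of $0$-blocks in an $a$-block; note that $s(1)>1$. If $a\wedge b=0$, then distinct $0$-blocks within one $a$-block lie in distinct $b$-blocks. Hence $s(a\vee b)\geq s(a)s(b)$. It follows that each of the two Boolean lattices has an atom whose $s$-value is at most $s(1)^{1/(t+2)}$. The join of these two atoms is $1$, so \eqref{eqtype} gives $s(1)\leq s(1)^{(t+1)/(t+2)}$. This is impossible.
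\end{proof}

\end{document}
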